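\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\p}{\partial}
\newcommand{\pb}{{\bar\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The isometric deformations of an elliptic surface\\
and an application to a conjecture of Lawson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos attached a one-parameter family of isometric deformations to
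every simply connected elliptic surface with a circular ellipse of curvature. We show
that no circle is needed: each nonzero holomorphic Hopf differential contributes one
parameter. We then prove a converse for arbitrary simply connected elliptic surfaces in space forms.
The deformations that keep the complex structure and the ellipses, up to congruence,
form finitely many tori. Apart from one explicit case in odd codimension, these tori are
the families just mentioned. Finally, we construct complete non-flat minimal surfaces in
$\Sf^{2n-1}$, for all $n\geq4$, that are isometric to a minimal surface in $\Sf^3$ but are
not direct sums of members of its associated family. This disproves a conjecture of Lawson.
\end{abstract}

\section{Introduction}

A simply connected minimal surface in a space form can be bent by rotating its second
fundamental form. Dajczer and Vlachos \cite{DV} found the same phenomenon at higher
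order. If the ellipse of curvature of order $\ell$ of a simply connected elliptic surface is a
circle, then the surface has a one-parameter associated family $G_\ell$ of isometric
deformations. The family keeps the fundamental forms up to order $\ell+1$ and the
normal curvature tensor, and its members have congruent ellipses of every order. In this
paper we determine exactly when such a family exists, and we describe the space of all
deformations that keep the ellipses.

What matters is that the Hopf differential of order $\ell+1$ be holomorphic, or
equivalently that a higher order Gauss map be harmonic. A circular ellipse forces this,
but it also happens for surfaces on which no ellipse even has constant eccentricity.
Each nonzero holomorphic Hopf differential gives an independent parameter, so the
associated family is a torus. Our main result is the converse. Up to finitely many
choices there are no further deformations that keep the ellipses, except for one extra
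circle that can occur in odd codimension.

The closest earlier result is due to Vlachos \cite{V3}. He treated the exceptional
surfaces, that is, the minimal surfaces in spheres \emph{all} of whose Hopf differentials
are holomorphic, and showed that their ellipses determine them up to a multiparameter
family. Deformations with prescribed normal curvatures were studied in \cite{V4} for
minimal surfaces in $\Sf^4$ and in \cite{Ts} for pseudoholomorphic curves in $\Sf^6$.
We assume neither minimality nor holomorphicity, and the codimension is arbitrary.
In $\R^3$, our two kinds of families are the elliptic counterparts of the classical
bendings of the surfaces of Voss and of Bianchi that preserve a conjugate net; see \cite{Ei}.

If the ellipses are allowed to change, then weighted direct sums of members of an
associated family give more deformations, and one may ask whether these are all. The
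basic case is a conjecture of Lawson \cite{La2}, recalled in \cite{DV}: a non-flat minimal
surface in a sphere that is locally isometric to a minimal surface $h$ in $\Sf^3$ should be of the form
\begin{equation}\label{sum}
c_1h_{\theta_1}\oplus\cdots\oplus c_rh_{\theta_r},\qquad c_1^2+\cdots+c_r^2=1,
\end{equation}
where $h_\theta$ is the associated family of $h$. The conjecture has been confirmed in special
cases, among them surfaces in $\Sf^4$ \cite{Sa} and exceptional surfaces in odd dimensional
spheres \cite{V2,V3}, and it is listed as open in \cite{Ts}. In the last section we show that it is
false in $\Sf^7$ and in every higher odd dimension. The examples are complete but not
compact, and we do not decide the conjecture for compact surfaces.

Some of the tools are borrowed. We use the Frenet equations of \cite{Sp}, as \cite{DV} does,
and the Hopf differentials that Vlachos \cite{V1} introduced for minimal surfaces.
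Our circle actions are instances of the familiar one for harmonic maps \cite{Uh}.
The comparison of three differentials of equal length comes from work on Bonnet's problem
\cite{LT}. Minimal surfaces were built from solutions of the Lam\'e equation by
Penskoi \cite{Pe}, and our examples are non-flat analogues of the flat surfaces in \cite{Br}.

\section{Preliminaries}

Let $g\colon L^2\to\Q^N_c$, $N\geq3$, be an isometric immersion of a connected surface into
the space form of curvature $c$. Write $\alpha^1=g_*$, let $\alpha^{s+1}$ be the fundamental
form of order $s+1$, and let $N_s$ be the span of its image. As in \cite{DV}, all surfaces in
Sections 2 and 3 are \emph{substantial} (the codimension cannot be reduced) and
\emph{regular} (each $N_s$ has constant rank).

The surface is \emph{elliptic} with respect to a complex structure $J$ on $L$, not necessarily
orthogonal, if $\alpha^2(X,X)+\alpha^2(JX,JX)=0$ for all $X$. We regard $J$ as part of the data.
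By \cite{DF},
$$
g^*T\Q^N_c=N_0\oplus N_1\oplus\cdots\oplus N_\tau,\qquad \tau=[(N-1)/2],
$$
where all summands have rank two, except that $N_\tau$ has rank one if $N$ is odd. Let $\tau^o$
be the index of the last plane bundle. The ambient connection splits as
\begin{equation}\label{frenet}
\tilde\nabla_X=-A_X+D_X+\So_X .
\end{equation}
Here $D$ is a metric connection on each $N_s$, the map $\So_X\colon N_s\to N_{s+1}$ sends
$\alpha^{s+1}(X_1,\dots,X_{s+1})$ to $\alpha^{s+2}(X,X_1,\dots,X_{s+1})$, and $A_X$ is the
transpose of $\So_X$; see \cite{Sp}.

Extend all tensors complex multilinearly. Let $z$ be a local holomorphic coordinate of $(L,J)$
and put $\p=\p/\p z$, $\pb=\p/\p\bar z$. Ellipticity means that $\alpha^2(\p,\pb)=0$. The
Levi-Civita connection satisfies $\nabla_\pb\p=a\p+\bar a\pb$ for some function $a$.
We call $Z=\mu\p$ \emph{adapted} if $\mu$ has no zeros and $\mu_{\bar z}=-a\mu$, that is, if
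$\nabla_\pb Z$ is a multiple of $\pb$. Adapted fields exist locally, and any two differ by a
holomorphic factor. Set
$$
\xi_s=\alpha^{s+1}(Z,\p,\dots,\p),\quad h_s=\<\xi_s,\bar\xi_s\>,\quad
q_s=\<\xi_s,\xi_s\>,\quad d_s=h_s^2-|q_s|^2 .
$$
Then $\xi_s$ and $\bar\xi_s$ span $N_s\otimes\C$, and
\begin{equation}\label{S}
\So_\p\xi_s=\xi_{s+1},\qquad \So_\pb\xi_s=0 .
\end{equation}
We have $h_s>0$ for $s\leq\tau$ and $d_s>0$ for $s\leq\tau^o$, while $d_\tau=0$ if $N$ is odd.

The \emph{Hopf differential} of order $s$ is the global tensor $\Phi_s=\mu^{-2}q_s\,dz^{2s+2}$.
We call it \emph{holomorphic} if $q_s$ is holomorphic. A change of $z$ or $Z$ multiplies $\xi_s$ by
a holomorphic function. Thus $\Phi_s$ is a section of a holomorphic line bundle that depends
only on $s$, the metric and $J$. For a minimal surface $a=0$, and this is the usual notion.

Fix $0\neq X\in T_xL$. The \emph{ellipse of curvature} of order $s\leq\tau$ at $x$ is
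$$
\E_s=\{\alpha^{s+1}(X_\psi,\dots,X_\psi):X_\psi=\cos\psi X+\sin\psi JX,\ \psi\in\R\}.
$$
For odd $N$ we include the segment $\E_\tau$. Another choice of $X$ gives a homothetic ellipse,
and we use the same $X$ when comparing two surfaces. The points of $\E_s$ are
$\rho\re(e^{i\varphi}\xi_s)$, $\varphi\in\R$, where $\rho>0$ does not depend on the immersion.
So the squares of the semi-axes are $\rho^2(h_s\pm|q_s|)/2$. In particular, $\E_s$ is a circle
exactly where $q_s=0$.

Let $\M(g)$ be the set of congruence classes of isometric immersions $L^2\to\Q^N_c$ that are
elliptic with respect to $J$ and whose ellipses $\E_1,\dots,\E_\tau$ are, at each point,
congruent to those of $g$. The last condition says that all $h_s$ and $|q_s|$ are the same as
for $g$. For simply connected $L$ we will see that an element of $\M(g)$ is determined by its
Hopf differentials. We give $\M(g)$ the topology of their locally uniform convergence.

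\section{The results for surfaces}

Throughout this section $g\colon L^2\to\Q^N_c$ is a simply connected elliptic surface. Let
$s_1<\cdots<s_k$ be the indices $1\leq s\leq\tau$ for which $\Phi_s$ is holomorphic and not
identically zero. Put $s_{k+1}=\tau+1$ and $\T^k=(\R/\pi\mathbb{Z})^k$.

\begin{theorem}\label{main}
There is a family $\{g_\theta:\theta\in\T^k\}$ of pairwise non-congruent surfaces in $\M(g)$
whose Hopf differentials are
$$
\Phi_s\ \text{ for }s<s_1,\qquad e^{2i\theta_j}\Phi_s\ \text{ for }s_j\leq s<s_{j+1}.
$$
If $\ell\geq1$ and $\theta_j=0$ whenever $s_j\leq\ell$, then there is a vector bundle isometry
$N_gL\to N_{g_\theta}L$ that preserves $\alpha^2,\dots,\alpha^{\ell+1}$ and the normal curvature tensor.
\end{theorem}

We call $\{g_\theta\}$ the \emph{associated family} of $g$. If $\E_\ell$ is a circle, then
$\Phi_{\ell+1}$ is holomorphic by Proposition \ref{holo} below. The family $G_\ell$ of \cite{DV}
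is then obtained by taking $\theta_j=0$ for $s_j\leq\ell$ and all other $\theta_j$ equal.

There is one more source of deformations. We say that $g$ is of \emph{Bianchi type} if $N$ is odd
and $v\Phi_\tau$ is holomorphic for some non-constant positive harmonic function $v$ on $(L,J)$.
Write $v=\im w$ with $w$ holomorphic. We will see that $\M(g)$ then contains a circle of surfaces
$g^t$, $t\in\R\cup\{\infty\}$, with Hopf differentials
\begin{equation}\label{bianchi}
\Phi_1,\ \dots,\ \Phi_{\tau-1},\ \frac{\bar w-t}{w-t}\,\Phi_\tau .
\end{equation}

\begin{theorem}\label{moduli}
The space $\M(g)$ has finitely many connected components, and each is a torus.
The component of $\tilde g\in\M(g)$ is the associated family of $\tilde g$, of dimension $k$,
unless $\tilde g$ is of Bianchi type. In that case it has dimension $k+1$ and is the union of the
associated families of the surfaces $\tilde g^t$.
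\end{theorem}

The next consequence is the necessary and sufficient form of the main theorem of \cite{DV}.

\begin{corollary}\label{iff}
Let $0\leq\ell\leq\tau-1$. The following are equivalent:
\begin{itemize}
\item[(i)] There are infinitely many surfaces in $\M(g)$ that have the fundamental forms of $g$
up to order $\ell+1$ and pairwise different ones of order $\ell+2$, up to bundle isometries.
\item[(ii)] Either $\Phi_{\ell+1}$ is holomorphic and not identically zero, or $\ell=\tau-1$ and
$g$ is of Bianchi type.
\end{itemize}
\end{corollary}

If $(L,J)$ is not a disc, then it is enough to prescribe the areas of the ellipses, that is, the
normal curvatures.

\begin{corollary}\label{area}
Assume that every positive harmonic function on $(L,J)$ is constant. Consider the isometric
immersions $L^2\to\Q^N_c$ that are elliptic with respect to $J$ and whose ellipses
$\E_1,\dots,\E_{\tau^o}$ have the same areas as those of $g$. Up to congruence, they form at most
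$2^\tau$ associated families.
\end{corollary}

Section 3.3 shows that Theorem \ref{main} applies to surfaces without circular ellipses, that
Bianchi type occurs for every odd $N$, and that $\M(g)$ can be disconnected.

\subsection{The compatibility equations}

Fix the metric and $J$, and hence $h_0$ and $q_0$. By \emph{data} we mean tensors
$|\mu|^{-2}h_s|dz|^{2s+2}$ and $\mu^{-2}q_sdz^{2s+2}$, $1\leq s\leq\tau$, such that $h_s>0$,
$d_s>0$ for $s\leq\tau^o$, and $d_\tau=0$ if $N$ is odd. For $0\leq s\leq\tau^o$ put
\begin{equation}\label{b}
b_0=\frac{\pb q_0}{2h_0},\qquad
b_{s+1}=-\frac{d_s}{2h_s}\,\p\Big(\frac{q_s}{d_s}\Big),\qquad m_s=\frac{h_s}{d_s},
\end{equation}
and set $m_{-1}=c|\mu|^{-2}$ and $h_{\tau+1}=0$.

\begin{proposition}\label{fund}
The data belong to an elliptic isometric immersion $L^2\to\Q^N_c$ if and only if
\begin{equation}\label{C}
\pb q_s=2h_sb_s\qquad\text{for }1\leq s\leq\tau
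\end{equation}
and
\begin{equation}\label{G}
\tfrac12\p\pb\log d_s+|b_{s+1}|^2-|b_s|^2=m_sh_{s+1}-m_{s-1}h_s
\qquad\text{for }0\leq s\leq\tau^o .
\end{equation}
The immersion is unique up to congruence.
\end{proposition}

\begin{proof}
First consider a Riemannian plane bundle with a local complex frame $\xi,\bar\xi$, and define
$h,q,d$ as above. A nonzero skew endomorphism maps $\xi$ to a nonzero multiple of
$h\xi-q\bar\xi$. So a skew endomorphism is determined by the $\xi$-component of its value at $\xi$.
Two metric connections differ by a real one-form times the rotation by a right angle. Hence
exactly one metric connection has the form
\begin{equation}\label{D}
D_\pb\xi=b\bar\xi,\qquad D_\p\xi=\beta\xi-b'\bar\xi ,
\end{equation}
and it does not change if $\xi$ is multiplied by a holomorphic function without zeros.
Differentiating $q$ and $\<\xi\wedge\bar\xi,\xi\wedge\bar\xi\>=-d$ gives
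$$
b=\frac{\pb q}{2h},\qquad \beta=\tfrac12\p\log d,\qquad b'=-\frac{d}{2h}\,\p\Big(\frac qd\Big).
$$
By (\ref{D}), the $\xi$-component of $[D_\pb,D_\p]\xi$ is $\pb\beta+|b'|^2-|b|^2$.

Now let the data be given. Put $N_0=TL$ and $\xi_0=Z$. For $s\geq1$ let $N_s$ be the Riemannian
bundle whose complexification is spanned by local sections $\xi_s,\bar\xi_s$ that have the
prescribed inner products and transform like $\alpha^{s+1}(Z,\p,\dots,\p)$ and its conjugate.
Its rank is two if $d_s>0$ and one if $d_s=0$. Define $\So$ by (\ref{S}), with $\xi_{\tau+1}=0$,
and let $A$ be its transpose. Take the Levi-Civita connection on $N_0$ and any metric
connections $D$ on the other $N_s$. Then (\ref{frenet}) is a metric connection on
$\bigoplus N_s$, and the connection of any surface with these data is of this kind.

The equations of Gauss, Codazzi and Ricci say that $\tilde R=[\tilde\nabla_\pb,\tilde\nabla_\p]$
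vanishes on $N_s$ for $s\geq1$ and that
\begin{equation}\label{R0}
\tilde R\xi_0=m_{-1}(q_0\bar\xi_0-h_0\xi_0).
\end{equation}
By the fundamental theorem of submanifolds, it suffices to show that they hold if and only if
$D$ has the form (\ref{D}) on every plane bundle $N_s$ and (\ref{C}), (\ref{G}) are satisfied.
Since $\tilde R$ is skew and purely imaginary, we need only examine the components of
$\tilde R\xi_s$ in $N_{s+2}$, $N_{s+1}$ and $N_s$. The first vanishes by (\ref{S}).

The connection on $N_0$ has the form (\ref{D}) because $Z$ is adapted. Suppose that the same is
true on $N_s$, where $s<\tau$. The $N_{s+1}$-component of $\tilde R\xi_s$ is
$$
D_\pb\xi_{s+1}+\So_\pb D_\p\xi_s-\So_\p D_\pb\xi_s=D_\pb\xi_{s+1}-b_{s+1}\bar\xi_{s+1}.
$$
If $N_{s+1}$ has rank two, this vanishes if and only if $D$ has the form (\ref{D}) on $N_{s+1}$
and (\ref{C}) holds for $s+1$. If the rank is one, then $D$ is unique, and the inner product with
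$\xi_{s+1}$ shows that the vanishing is equivalent to (\ref{C}).

The $N_s$-component of $\tilde R\xi_s$ is
$$
[D_\pb,D_\p]\xi_s-A_\pb\xi_{s+1}+\So_\p A_\pb\xi_s-\So_\pb A_\p\xi_s ,
$$
where the last two terms are absent for $s=0$. It is zero by skew-symmetry if $N_s$ has rank one.
Otherwise only its $\xi_s$-component matters. From (\ref{S}) we get
$A_\pb\xi_{s+1}=h_{s+1}d_s^{-1}(h_s\xi_s-q_s\bar\xi_s)$. Hence $\So_\p A_\pb\xi_s=m_{s-1}h_s\xi_s$
for $s\geq1$, while $\So_\pb A_\p\xi_s$ is a multiple of $\bar\xi_s$. The resulting equation is
(\ref{G}), where for $s=0$ we use (\ref{R0}).
\end{proof}

For $s\leq\tau^o$, equations (\ref{b}) and (\ref{C}) give, wherever $q_s\neq0$,
\begin{equation}\label{ecc}
b_{s+1}=\frac{q_s}{2h_s}\Big(\overline{\pb\log q_s}-\p\log\frac{|q_s|^2}{d_s}\Big).
\end{equation}
In particular, $|b_{s+1}|=|b_s|$ if $\E_s$ has constant eccentricity.

In the next statement $\Q^N_c$ is viewed as $\R^N$ or as a quadric in Euclidean or Lorentzian space.

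\begin{proposition}\label{holo}
Let $0\leq\ell\leq\tau-1$. Then $\Phi_{\ell+1}$ is holomorphic if and only if the map
$W=N_{\ell+1}\oplus\cdots\oplus N_\tau$ from $(L,J)$ to the Grassmannian is harmonic.
This is the case if $\E_\ell$ is a circle.
\end{proposition}

\begin{proof}
By (\ref{C}), holomorphicity means that $b_{\ell+1}\equiv0$. By (\ref{b}), this holds if $q_\ell\equiv0$.
Up to sign and transposition, the derivative of $W$ along $\p$ is the element of
$\operatorname{Hom}(W^\perp,W)$ that equals $\So_\p$ on $N_\ell$ and vanishes on the orthogonal
complement of $N_\ell$. Harmonicity means that its covariant derivative along $\pb$ is zero.
By (\ref{S}) and (\ref{D}), this derivative vanishes on that complement, and it maps $\xi_\ell$ to
$b_{\ell+1}\bar\xi_{\ell+1}$ and $\bar\xi_\ell$ to $\bar b_{\ell+1}\xi_{\ell+1}$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{main}]
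Put $\lambda_s=1$ for $s<s_1$ and $\lambda_s=e^{i\theta_j}$ for $s_j\leq s<s_{j+1}$.
Keep $h_s$ and replace $q_s$ by $\lambda_s^2q_s$. By (\ref{b}), each $b_s$ with $s\geq1$ is replaced by
$\lambda_{s-1}^2b_s$, so (\ref{G}) persists. So does (\ref{C}), because $\lambda_s\neq\lambda_{s-1}$ only
if $b_s\equiv0$. Proposition \ref{fund} now yields $g_\theta\in\M(g)$. These surfaces are pairwise
non-congruent since no $\Phi_{s_j}$ vanishes identically.

Let $\tilde\xi_s$ be the sections belonging to $g_\theta$. Then
$\xi_s\mapsto\lambda_s^{-1}\tilde\xi_s$ defines an isometry of the normal bundles. If $\lambda_s=1$
for $s\leq\ell$, it preserves $\alpha^2,\dots,\alpha^{\ell+1}$. By the Ricci equation it then also
preserves the normal curvature tensor.
\end{proof}

For the converse we need two lemmas.

\begin{lemma}\label{three}
Let $\Qq$ be a set of smooth sections of a holomorphic line bundle over $L$ that have the same
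absolute value and whose differences are holomorphic. Suppose that $\Qq$ has at least three
elements, and let $q\in\Qq$. Then there is a holomorphic function $w$ on $L$ with $\im w>0$ such that
$P=(w-\bar w)q$ is holomorphic, $P\not\equiv0$, and
$$
\Qq\subset\Big\{\frac{\bar w-t}{w-t}\,q:t\in\R\cup\{\infty\}\Big\}.
$$
\end{lemma}

\begin{proof}
Let $q+p_1$ and $q+p_2$ be two further elements. Put $w=p_2/(p_2-p_1)$ and $P=-wp_1$, so that
$p_1=-P/w$ and $p_2=-P/(w-1)$. Let $L'$ be the connected dense open set on which $p_1$, $p_2$ and
$p_1-p_2$ are nonzero. On $L'$ we have $q\neq0$, and $\zeta=w-P/q$ satisfies
$$
\zeta\neq w,\qquad|\zeta|=|w|,\qquad|\zeta-1|=|w-1| .
$$
Therefore $\zeta=\bar w\neq w$, and $P=(w-\bar w)q$. So $w$ maps $L'$ into one of the two open half
planes bounded by $\R$. By the open mapping theorem, the meromorphic function $w$ maps all of $L$
into it. Hence $P$ is holomorphic. After changing the signs of $w$ and $P$ if necessary, $\im w>0$.

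If $q+p\in\Qq$ and $p\not\equiv0$, then $t=w+P/p$ is meromorphic and $q+p=q(\bar w-t)/(w-t)$ off a
discrete set. Comparing absolute values shows that $t$ is real there, and thus constant.
\end{proof}

For $z\in\C\setminus\R$ and $t\in\R$ set
$$
\delta=z-\bar z,\qquad \omega=\omega_t=\frac1\delta-\frac1{z-t}=\frac{\bar z-t}{\delta(z-t)} .
$$
For fixed $z$ the numbers $\omega_t$ are pairwise distinct, and
\begin{equation}\label{omega}
|\omega|=\frac1{|\delta|},\qquad\bar\omega=-\frac1{\delta^2\omega},\qquad
\pb\omega=\frac1{\delta^2},\qquad\p\omega=\omega^2-\frac{2\omega}\delta .
\end{equation}

\begin{lemma}\label{rational}
Let $U\subset\C\setminus\R$ be open and nonempty, $T\subset\R$ infinite, $n\geq1$ an integer, and $F$ a
smooth function on $U$ without zeros. Suppose that the smooth functions $q^t$, $t\in T$, satisfy
$\pb q^t=F\omega_t^n$ and that $r=|q^t|$ is independent of $t$. Then, after passing to a nonempty
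open subset of $U$ and an infinite subset of $T$, we have $q^t=P\omega_t^{n+1}$ for one holomorphic
function $P$ without zeros.
\end{lemma}

\begin{proof}
Since $r\not\equiv0$, we may assume that $r>0$. Write $q=q^t$, $H=F\omega^n$ and $u=\log r$, and put
$$
\Gamma=H_z-2u_zH,\qquad C=r^2u_{z\bar z}-|H|^2 .
$$
We have $\p\log q=2u_z-\overline{H/q}$. So the identity $u_{z\bar z}=\re\p(H/q)$ reads
$\re(\bar\Gamma q)=C$, and
\begin{equation}\label{root}
\bar\Gamma q=C\pm i\sqrt\Theta,\qquad\text{where }\Theta=r^2|\Gamma|^2-C^2\geq0 .
\end{equation}
By (\ref{omega}),
$$
\Gamma=nF\omega^n(\omega+B),\qquad B=\frac1n\Big(\frac{F_z}F-2u_z\Big)-\frac2\delta .
$$
The functions $B$, $C$ and $|H|$ do not depend on $t$.

We claim that $B\equiv0$. Suppose that $B(z_0)\neq0$. Regard $\omega$, $\bar\omega$, $H$, $\bar\Gamma$
and $\Theta$ as rational functions of $t$ with coefficients smooth in $z$. At $t=\bar z$ the function
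$\omega$ has a simple zero and $\bar\omega$ has a simple pole. Since
$$
\bar\Gamma=n\bar F\bar\omega^n(\bar\omega+\bar B),\qquad
\Theta=n^2r^2|H|^2(\omega+B)(\bar\omega+\bar B)-C^2,
$$
we can write $\bar\Gamma=\Gamma_1/(\bar z-t)^{n+1}$ and $\Theta=\Theta_1/(\bar z-t)$, where $\Gamma_1$
and $\Theta_1$ are smooth and nonzero near $(z,t)=(z_0,\bar z_0)$. Consequently,
$$
\Lambda:=\frac{\pb\Theta}{2\Theta}-\frac{\pb\bar\Gamma}{\bar\Gamma}=\frac{n+1/2}{\bar z-t}+O(1)
$$
there. For all but finitely many $t\in T$, both $\Theta$ and $\bar\Gamma$ are nonzero at $z_0$. For such
$t$ the sign in (\ref{root}) is constant near $z_0$. Substituting (\ref{root}) into $\pb q=H$ and
squaring, we obtain at $z_0$
$$
\Big(\bar\Gamma\big(H-\pb(C/\bar\Gamma)\big)\Big)^2=-\Theta\Lambda^2 .
$$
Both sides are rational in $t$ and agree for infinitely many values, so they agree identically. But
the left side is a square, and the right side has a pole of order three at $t=\bar z_0$. This proves
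the claim.

Now $\Gamma=nF\omega^{n+1}$, and $\Theta$ is independent of $t$. Shrink $U$ to a connected set on which
$\Theta>0$ or $\Theta\equiv0$. By (\ref{root}), $q^t/\omega_t^{n+1}$ is one of the two smooth functions
$|\delta|^{2n+2}(C\pm i\sqrt\Theta)/(n\bar F)$. So it is the same function $P$, which has no zeros, for
infinitely many $t$. The equation $\pb q^t=F\omega_t^n$ becomes
$$
P_{\bar z}\,\omega_t+(n+1)P/\delta^2=F,
$$
and two values of $t$ give $P_{\bar z}=0$.
\end{proof}

All surfaces in $\M(g)$ have the same $b_0$, $h_s$ and $d_s$. By (\ref{G}) and induction on $s$,
\begin{equation}\label{same}
|b_s|\ \text{ is the same for all surfaces in }\M(g),\qquad0\leq s\leq\tau^o+1 .
\end{equation}
So they all have the same indices $s_1,\dots,s_k$, and Theorem \ref{main} defines a free action of
$\T^k$ on $\M(g)$.

For $1\leq s\leq\tau$, let $\Qq_s(g)$ be the set of Hopf differentials of order $s$ of those surfaces in
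$\M(g)$ that share $\Phi_1,\dots,\Phi_{s-1}$ with $g$. These surfaces have the same $b_s$. By (\ref{C}),
the elements of $\Qq_s(g)$ differ by holomorphic sections, so Lemma \ref{three} is available.
The following is the main step.

\begin{proposition}\label{finite}
If $1\leq s\leq\tau^o$ and $\Phi_s$ is not holomorphic, then $\Qq_s(g)$ is finite.
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma \ref{three} to $\Phi_s\in\Qq_s(g)$. The function $w$ is not constant,
because $\Phi_s$ is not holomorphic. Choose an open set $U$ on which $z=w$ is a coordinate, an adapted
field is defined, and $P\neq0$. We obtain an infinite set $T\subset\R$ and, for each $t\in T$, a surface
in $\M(g)$ whose invariants $q^t_j,b^t_j$ satisfy $q^t_s=P\omega_t$.

We show by induction on $j=s,\dots,\tau$ that, after shrinking $U$ and $T$,
\begin{equation}\label{ind}
q^t_j=P_j\,\omega_t^{n_j},\qquad n_j=2(j-s)+1,
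\end{equation}
with $P_j$ holomorphic and without zeros. Assume (\ref{ind}) for some $j$. Then
$\pb\log q_j^t=n_j/(\delta^2\omega_t)=-n_j\bar\omega_t$, so that
\begin{equation}\label{bj}
|b_j|=\frac{n_j|q_j|}{2h_j|\delta|} .
\end{equation}
If $j\leq\tau^o$, then (\ref{ecc}) gives
$$
b^t_{j+1}=-\frac{q^t_j}{2h_j}\,(n_j\omega_t+e_j),\qquad e_j=\p\log\frac{|q_j|^2}{d_j},
$$
where $e_j$ does not depend on $t$. By (\ref{same}), at each point of $U$ the infinitely many numbers
$n_j\omega_t$ lie on a circle centered at $-e_j$. They also lie on a circle centered at $0$. Hence
\begin{equation}\label{step}
e_j=0,\qquad|b_{j+1}|=|b_j|,\qquad b^t_{j+1}=-\frac{n_jP_j}{2h_j}\,\omega_t^{n_j+1}.
\end{equation}
If $j<\tau$, then (\ref{C}) becomes $\pb q^t_{j+1}=F\omega_t^{n_j+1}$ with $F=-n_jP_jh_{j+1}/h_j$.
Lemma \ref{rational} gives (\ref{ind}) for $j+1$, which completes the induction.

Let $N$ be odd. Then $|q_\tau|=h_\tau$, whereas $|q_s|<h_s$. By (\ref{bj}) and (\ref{step}),
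$$
n_\tau=2|\delta||b_\tau|=2|\delta||b_s|=|q_s|/h_s<1,
$$
which is absurd.

Let $N$ be even. Then (\ref{step}) also holds for $j=\tau$, and the left side of (\ref{G}) for the
index $\tau$ equals
$$
\p\pb\log|q_\tau|=-n_\tau\,\p\pb\log|\delta|=n_\tau/|\delta|^2>0 .
$$
The right side is $-m_{\tau-1}h_\tau<0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli} and Corollary \ref{iff}]
We first describe $\Qq_s(g)$ in every case.

\smallskip
\noindent\emph{Case 1.} Let $\Phi_s$ be holomorphic. Then the elements of $\Qq_s(g)$ are holomorphic and
have the same absolute value. So $\Qq_s(g)=\{0\}$, or else $s=s_j$ and $\Qq_s(g)$ is the circle traced
by the parameter $\theta_j$.

\smallskip
\noindent\emph{Case 2.} Let $\Phi_s$ be non-holomorphic and $s\leq\tau^o$. Then $\Qq_s(g)$ is finite by
Proposition \ref{finite}.

\smallskip
\noindent\emph{Case 3.} Let $N$ be odd, $s=\tau$, and $\Phi_\tau$ non-holomorphic. If $\Qq_\tau(g)$ has at
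least three elements, Lemma \ref{three} shows that $g$ is of Bianchi type. Conversely, let $g$ be of
Bianchi type and put $P=(w-\bar w)q_\tau$. Then
$$
\frac{\bar w-t}{w-t}\,q_\tau=q_\tau-\frac P{w-t}
$$
has the same absolute value and the same $\pb$-derivative as $q_\tau$. Nothing else about $q_\tau$ enters
(\ref{C}) and (\ref{G}). So Proposition \ref{fund} yields the surfaces $g^t$ of (\ref{bianchi}), and they are
pairwise non-congruent. Taking $w$ from Lemma \ref{three}, we see that this circle is all of
$\Qq_\tau(g)$. Another choice of $w$ gives an embedded circle inside this one, hence the same circle.

\smallskip
Since Bianchi type excludes a holomorphic $\Phi_\tau$, the three cases prove Corollary \ref{iff}.
They apply equally to every $\tilde g\in\M(g)$.

Let $\M_s$ be the set of sequences $(\tilde\Phi_1,\dots,\tilde\Phi_s)$ that come from surfaces in $\M(g)$,
so that $\M_0$ is a point and $\M_\tau=\M(g)$. The maps $\M_s\to\M_{s-1}$ are $\T^k$-equivariant, and their
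fibers are the sets $\Qq_s(\tilde g)$. For $s\leq\tau^o$ each fiber meets only finitely many orbits, by
Cases 1 and 2. By induction, $\M_{\tau^o}$ consists of finitely many orbits.

If $N$ is odd, then over each orbit in $\M_{\tau-1}$ lie either at most two orbits of $\M(g)$, none of
Bianchi type, or the set of all $(\tilde g^t)_\theta$ for some $\tilde g$ of Bianchi type. In the latter
case $s_k<\tau$. So the differentials of order less than $\tau$ determine $\theta$, and the last one then
determines $t$. This set is therefore a torus of dimension $k+1$.

In all cases $\M(g)$ is a finite disjoint union of compact tori, and these must be its components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{area}]
The surfaces in question all have the same $d_s$. Call two of them $s$-equivalent if some member of the
associated family of one has the same $h_j$ and $q_j$, for all $j\leq s$, as the other. Whether
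$j\leq s$ is one of the indices $s_i$ is decided by these data, so this is an equivalence relation.

Take surfaces that have the same data of order less than $s$. They have the same $b_s$ by (\ref{b}) and the
same $h_s$ by (\ref{G}), hence also the same $|q_s|$. So their differentials of order $s$ have equal
absolute values and holomorphic differences. If there are at least three of them, the function $w$ in
Lemma \ref{three} is constant by assumption. They are then holomorphic and differ by constant factors,
so the surfaces are $s$-equivalent. Thus each $(s-1)$-class splits into at most two $s$-classes. There is
one $0$-class, and the $\tau$-classes are the associated families.
\end{proof}

\subsection{Examples}

Let $z=x+iy$ and look for data that depend only on $x$. The unknowns are $q_s$ for $0\leq s\leq\tau$,
$d_s>0$ for $0\leq s\leq\tau^o$, and $\nu=1/\mu$. Consider (\ref{G}) together with
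$$
q_s'=4h_sb_s,\qquad b_s+b_{s+1}=\frac{q_sd_s'}{4h_sd_s}\quad(s\leq\tau^o),\qquad\nu'=2\,\overline{b_0\nu},
$$
where $h_s=(d_s+|q_s|^2)^{1/2}$. The first two relations are (\ref{b}) and (\ref{C}). Define the metric by
$\<\p,\p\>=\nu^2q_0$ and $\<\p,\pb\>=|\nu|^2h_0$. The third relation says that the connection (\ref{D})
for $\xi=\p/\nu$ has no torsion, so that $Z=\p/\nu$ is adapted.

If one $b_j$ is prescribed as a function of $x$, then the second relation determines the others. We are
left with a system of ordinary differential equations, of first order in $q_s,\nu$ and second order in
$d_s$, solved for the highest derivatives. Any initial values with $d_s>0$ and $\nu,q_s\neq0$ thus give an
elliptic surface in $\Q^N_c$ defined on a strip.

\smallskip
\noindent(a) Prescribe $b_{\ell+1}=0$ and take real initial values. Choose the $d_s'$ so that initially the
other $b_s$ are nonzero and $|b_s|\neq|b_{s+1}|$. Then $\Phi_{\ell+1}$ is the only holomorphic Hopf
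differential of positive order, and $k=1$. By (\ref{ecc}), none of $\E_0,\dots,\E_{\tau^o}$ has constant
eccentricity. These surfaces are covered by neither \cite{DV} nor \cite{V3}.

\smallskip
\noindent(b) For odd $N$ prescribe $b_\tau=-1/(4x)$ and $q_\tau(1)=1$. Then $q_\tau=1/x$, so the surface is of
Bianchi type.

\smallskip
\noindent(c) For even $N$ prescribe $b_1=1$. Take initial values with $q_0$ and $\nu$ real, $q_1$ not real, and
all $b_s\neq0$. Then $q_0$ and $\nu$ remain real, and conjugating every $q_s$ gives a second element of
$\M(g)$. Since $k=0$, the space $\M(g)$ is finite and disconnected.

\section{Lawson's conjecture}

Fix $0<a<b$ and put $m=a+b$. Let $L$ be $\R^2$ with the complete metric
$$
dx^2+E\,dy^2,\qquad E(x)=a+(b-a)\cos^2x .
$$
This is the metric of the spherical helicoid $(e^{i\sqrt b\,y}\cos x,\,e^{i\sqrt a\,y}\sin x)$, a minimal
surface in $\Sf^3$; see \cite{La1}. With $p(t)=(t-a)(b-t)$ we have
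\begin{equation}\label{E}
E'^2=4p(E),\qquad E''=2(m-2E),\qquad K=1-ab/E^2,
\end{equation}
where $K$ is the Gauss curvature. In particular, no open subset of $L$ is flat.

\begin{theorem}\label{lawson}
For every $n\geq4$ there is a substantial minimal isometric immersion $f\colon L\to\Sf^{2n-1}$ that is not
congruent, on any open subset, to a direct sum $(\ref{sum})$ of minimal isometric immersions into $\Sf^3$.
\end{theorem}

\begin{proof}
We begin with a family of eigenfunctions. For $\epsilon=\pm1$ and a unit complex number $\zeta$ with
$\im\zeta>0$, set
$$
\sigma=\frac{|a\zeta+b|}2,\qquad t=\frac m2+\epsilon\sigma,\qquad\lambda=\sqrt{m-t},\qquad
\gamma=\frac{\epsilon ab\im\zeta}{2\lambda}.
$$
Then $t\in(0,a)$ if $\epsilon=-1$ and $t\in(b,m)$ if $\epsilon=1$, so $\epsilon(t-E)>0$ everywhere. Also
$$
t(m-t)=\frac{ab}2(1-\re\zeta),\qquad-p(t)=\frac{ab}2(1+\re\zeta),
$$
and hence $\gamma^2=-tp(t)$. Define
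$$
\psi=r(x)\,e^{i(\chi(x)+\lambda y)},\qquad r=\sqrt{\epsilon(t-E)},\qquad\chi'=\frac{\gamma}{r^2\sqrt E}.
$$
The Laplacian is $\Delta=\p_x^2+(E'/2E)\p_x+E^{-1}\p_y^2$. The quotient $\Delta\psi/\psi$ is real, because
$r^2\sqrt E\,\chi'$ is constant. Using (\ref{E}) and $p(E)-p(t)=(E-t)(m-E-t)$, we find
\begin{align*}
\frac{\Delta\psi}\psi&=\frac{m-2E}{E-t}-\frac{p(E)}{(E-t)^2}+\frac{p(E)}{E(E-t)}
+\frac{tp(t)}{E(E-t)^2}-\frac{m-t}E\\
&=\frac{m-2E}{E-t}-\frac{t(m-E-t)}{E(E-t)}-\frac{m-t}E=-2 .
\end{align*}
Moreover,
\begin{equation}\label{squares}
\begin{aligned}
|\psi|^2&=\sigma+\epsilon\Big(\frac m2-E\Big),\\
|\psi_y|^2&=\sigma E+\frac\epsilon2\big(ab-ab\re\zeta-mE\big),\\
\re(\psi_x\bar\psi_y)&=\frac{\epsilon ab\im\zeta}{2\sqrt E}.
\end{aligned}
\end{equation}

Now choose distinct points $\zeta_1,\dots,\zeta_n$ on the open upper unit semicircle. The corresponding
numbers $\sigma_j$ are positive and distinct. Any three of the points are affinely independent, so any
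four satisfy an affine relation with nonzero coefficients. Since $n\geq4$, a generic combination of these
relations gives real numbers $w_j$, all nonzero, with
$$
\sum w_j=0,\qquad\sum w_j\zeta_j=0 .
$$
Scale them so that $\sum|w_j|\sigma_j=1$. Let $\epsilon_j$ be the sign of $w_j$, let $\psi_j$ be the function
belonging to $(\epsilon_j,\zeta_j)$, and put
$$
f=\big(|w_1|^{1/2}\psi_1,\dots,|w_n|^{1/2}\psi_n\big)\colon L\to\C^n=\R^{2n}.
$$
By (\ref{squares}), $|f|^2=1$, $|f_y|^2=E$ and $\<f_x,f_y\>=0$. From $\Delta f=-2f$ and $|f|=1$ we get
$|f_x|^2+|f_y|^2/E=2$, so $|f_x|=1$. Thus $f$ is an isometric immersion into $\Sf^{2n-1}$, and it is minimal
because $\Delta f=-2f$. It is substantial, since the $\psi_j$ and $\bar\psi_j$ are eigenfunctions of $\p_y$
with the distinct eigenvalues $\pm i\lambda_j$.

Let $V$ be the span of the coordinate functions of $f$, restricted to an open rectangle. The eigenvalues of
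$-\p_y^2$ on $V$ are the numbers $\lambda_j^2=m/2-\epsilon_j\sigma_j$. As the $\sigma_j$ are positive and
distinct,
\begin{equation}\label{freq}
\lambda_j^2+\lambda_l^2\neq m\qquad\text{for all }j,l .
\end{equation}
If $f$ were congruent to a direct sum on this rectangle, then $V$ would contain the coordinate functions of
a minimal isometric immersion $h$ of the rectangle into $\Sf^3$. We show that this contradicts (\ref{freq}).

Let $\eta$ be a unit normal of $h$. In the conformal coordinate $z=\int E^{-1/2}dx+iy$, the function
$\<h_{zz},\eta\>$ is holomorphic. By the Gauss equation its squared modulus is $E^2(1-K)/4=ab/4$, so it is
constant. Therefore the orthonormal frame $F=(h,h_x,h_y/\sqrt E,\eta)$ satisfies $F_x=FC$ and $F_y=FB$, where
the skew matrices $B$ and $C$ depend only on $x$. The integrability condition $B'+[C,B]=0$ shows that
$M=FBF^{-1}$ is constant, and we have $h_y=Mh$.

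Let $\pm i\kappa_1,\pm i\kappa_2$ be the eigenvalues of $M$. Then $\kappa_1^2+\kappa_2^2$ is the sum of the
squares of the entries of $B$ above the diagonal. By (\ref{E}),
$$
\kappa_1^2+\kappa_2^2=E+\frac{E'^2}{4E}+E(1-K)=E+\frac{p(E)+ab}E=m .
$$
The four coordinate functions of $h$ are linearly independent, because $K\neq1$. So $\kappa_1^2$ and
$\kappa_2^2$ are both eigenvalues of $-\p_y^2$ on $V$, in contradiction with (\ref{freq}).
\end{proof}

The same computations with $a=3$, $b=4$ and $t=0,3,6,6$ give an example in $\Sf^7$ with simple constants:
$$
f=\frac13\Big(\sqrt E\,e^{i\sqrt7\,y},\ e^{2iy}\cos x,\ \sqrt{6-E}\,e^{i(\chi+y)},\
\sqrt{6-E}\,e^{i(\chi-y)}\Big),
$$
where $E=3+\cos^2x$ and $\chi'=6/\big((6-E)\sqrt E\big)$. Here the eigenvalues of $-\p_y^2$ are $7$, $4$ and
$1$, and no two of them add up to $m=7$.

\begin{thebibliography}{99}

\bibitem{Br} R. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$},
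Trans. Amer. Math. Soc. 290 (1985), 259--271.

\bibitem{DF} M. Dajczer and L. Florit, \emph{A class of austere submanifolds},
Illinois J. Math. 45 (2001), 735--755.

\bibitem{DV} M. Dajczer and Th. Vlachos, \emph{The associated family of an elliptic surface and an
application to minimal submanifolds}, arXiv:1212.1974.

\bibitem{Ei} L. P. Eisenhart, \emph{A Treatise on the Differential Geometry of Curves and Surfaces},
Ginn, Boston, 1909.

\bibitem{La1} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{La2} H. B. Lawson, \emph{Some intrinsic characterizations of minimal surfaces},
J. Analyse Math. 24 (1971), 151--161.

\bibitem{LT} H. B. Lawson and R. Tribuzy, \emph{On the mean curvature function for compact surfaces},
J. Differential Geom. 16 (1981), 179--183.

\bibitem{Pe} A. Penskoi, \emph{Generalized Lawson tori and Klein bottles}, arXiv:1308.1628.

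\bibitem{Sa} M. Sakaki, \emph{Minimal surfaces with the Ricci condition in $4$-dimensional space forms},
Proc. Amer. Math. Soc. 121 (1994), 573--577.

\bibitem{Sp} M. Spivak, \emph{A Comprehensive Introduction to Differential Geometry}, Vol. IV,
Publish or Perish, 1979.

\bibitem{Ts} A.-S. Tsouri, \emph{Isometric deformations of pseudoholomorphic curves in the nearly
K\"ahler sphere $\Sf^6$}, arXiv:2208.01686.

\bibitem{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)},
J. Differential Geom. 30 (1989), 1--50.

\bibitem{V1} Th. Vlachos, \emph{Congruence of minimal surfaces and higher fundamental forms},
Manuscripta Math. 110 (2003), 77--91.

\bibitem{V2} Th. Vlachos, \emph{Minimal surfaces, Hopf differentials and the Ricci condition},
Manuscripta Math. 126 (2008), 201--230.

\bibitem{V3} Th. Vlachos, \emph{Exceptional minimal surfaces in spheres}, arXiv:1108.5834.

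\bibitem{V4} Th. Vlachos, \emph{Isometric deformations of minimal surfaces in $S^4$}, arXiv:1202.6503.

\end{thebibliography}

\end{document}
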